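\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\vm}{{\bm m}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\vla}{{\bm\lambda}}
\newcommand{\vze}{{\bm\zeta}}
\newcommand{\vo}{{\bm 0}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
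\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\pagestyle{plain}
\title{A short proof of localization in the disordered Holstein model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavi and Schenker showed that, at bounded energy and small hopping, fractional moments of the Green's function of the disordered Holstein model decay exponentially in both the particle position and the oscillator configuration. We give a short, self-contained proof. It replaces their induction over spectral bands by one quadratic inequality for the norms of blocks of the resolvent, and it does not require gaps between the bands. We also correct a misprint in the metric appearing in their statement.
\end{abstract}

\maketitle

\section{Introduction}

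This paper concerns a lattice particle that moves in a random potential and is coupled to a harmonic oscillator at every site. The main theorem of Mavi and Schenker \cite[Thm.~1.4]{MS} is an exponential bound on the Green's function of this system, valid below a given energy once the hopping is small enough. We prove it by a considerably shorter argument. The argument also removes their hypothesis that the oscillator frequency exceeds the range of the potential.

Rigorous work on localization in arbitrary dimension rests mostly on multiscale analysis \cite{FS,vDK} and on the fractional moment method \cite{AM,ASFH}. The latter was extended to continuum operators in \cite{AENSS} and to a fixed number of interacting particles in \cite{AW}. The difficulty in the Holstein model is that the number of excitations is not conserved, and that each random variable shifts infinitely many states by the same amount. In \cite{MS} this is overcome by induction on the index of the spectral band. The resulting estimate, still with separated bands, was applied to spectral measures in \cite{Mavi}. We know of no other proof of it.

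Let $\Lambda\subset\Z^d$ be finite or infinite. We write $\norm{x-y}$ for the $\ell^1$ distance, and $x\sim y$ if it equals one. Let $\cF$ be the bosonic Fock space over $\ell^2(\Lambda)$, with annihilation operators $b_u$. The \emph{disordered Holstein Hamiltonian} acts on $\cH=\ell^2(\Lambda;\cF)$ by
\begin{equation}
(H\psi)(x)=\gamma(\Delta\psi)(x)+\Big(v_x+\omega\sum_{u\in\Lambda}b_u^\dagger b_u-\alpha b_x^\dagger-\bar\alpha b_x+\frac{|\alpha|^2}{\omega}\Big)\psi(x),
\end{equation}
where $\gamma\ge0$, $\omega>0$, $\alpha\in\bbC$, and
\begin{enumerate}
\item the $v_x$ are independent, with a common bounded density $\rho$ supported in $[0,V_+]$;
\item $\Delta=q-T$, where $(T\psi)(x)=\sum_{y\in\Lambda,\,y\sim x}\psi(y)$, and $q$ multiplies $\psi(x)$ by a non-random number $q_x$ between the degree of $x$ in $\Lambda$ and $2d$.
\end{enumerate}
Thus $\Delta\ge0$, and both the Neumann and the Dirichlet Laplacian are allowed.

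\subsection{Description of $H$ in the displaced basis}
Let $\cM$ be the set of configurations $\vm:\Lambda\to\{0,1,2,\dots\}$ with $N(\vm):=\sum_u\vm(u)<\infty$, and let $\ket{\vm}$, $\vm\in\cM$, be the occupation number basis of $\cF$. Put $\beta=\alpha/\omega$. The unitary displacement operator $D_x=\exp(\beta b_x^\dagger-\bar\beta b_x)$ satisfies $D_xb_xD_x^{-1}=b_x-\beta$. The vectors
\begin{equation}
\ket{x,\vm}:=\delta_x\otimes D_x\ket{\vm}
\end{equation}
form an orthonormal basis of $\cH$. We regard functions of $x$ or of $\vm$, such as $v$ and $N$, as diagonal operators in this basis. Then
\begin{equation}\label{eq:H}
H=H^0-\gamma T,\qquad H^0=\omega N+v+\gamma q,\qquad H\ge\omega N,
\end{equation}
and
\begin{equation}\label{eq:T}
\langle x,\vm|T\ket{y,\vxi}=1_{x\sim y}\,\langle\vm|D_x^{-1}D_y\ket{\vxi}.
\end{equation}
In particular, a hop between $x$ and $y$ changes the configuration only at $x$ and $y$.

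\subsection{Localization}
The Green's function is $G(x,\vm;y,\vxi;z)=\langle x,\vm|(H-z)^{-1}\ket{y,\vxi}$. Its decay is measured by
\begin{align}
\Upsilon(x,\vm;y,\vxi)&:=\max\big\{\norm{x-y},\,R_{\vm|\vxi}(x),\,R_{\vxi|\vm}(y)\big\},\\
r(\vm,\vxi)&:=\sum_{u\in\Lambda}\abs{\sqrt{\vm(u)}-\sqrt{\vxi(u)}},\label{eq:r}
\end{align}
where $R_{\vm|\vxi}(x):=\max\{\norm{u-x}:\vm(u)>0,\ \vm(u)\ne\vxi(u)\}$ and $\max\emptyset=0$.

\begin{theorem}\label{thm:main}
Let $E\ge0$, $0<s<1$ and $\mu>0$. There are $\gamma_*\in(0,1]$ and $A<\infty$, depending only on $E,s,\mu,d,\omega,\beta,V_+$ and $\norm{\rho}_\infty$, such that for $0\le\gamma<\gamma_*$
\begin{equation}\label{eq:main}
\E\abs{G(x,\vm;y,\vxi;z)}^s\le A\,\e^{-\mu\left(\Upsilon(x,\vm;y,\vxi)+r(\vm,\vxi)\right)}
\end{equation}
for every $\Lambda\subset\Z^d$, all basis vectors $\ket{x,\vm},\ket{y,\vxi}$, and all $z\in\bbC\setminus\R$ with $\Re z\le E$.
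\end{theorem}

By Fatou's lemma, eq.~\eqref{eq:main} holds at each real $z\le E$ with $|G|$ read as $\liminf_{\epsilon\to0}|G(\cdot\,;z+\im\epsilon)|$. This covers real energies whenever the Green's function, or its boundary value, is defined.

The theorem of \cite{MS} is stated band by band. It uses the sets $\cM^{(k)}=\{\vm:N(\vm)=k\}$ and the pseudo-metrics
\[
\cR^{(k)}(\vm,\vxi)=\min\big\{r(\vm,\vxi),\ r(\vm,\cM^{(k)})+r(\vxi,\cM^{(k)})\big\}.
\]
Since $\cR^{(k)}\le r$, we obtain it, without the hypothesis $V_+<\omega$, by taking $E=\omega k+V_++4d$.

\begin{corollary}[{\cite[Thm.~1.4]{MS}}]\label{cor:MS}
Let $0<s<1$, $\mu>0$ and $k\in\{0,1,\dots\}$. There are $\gamma_k>0$ and $A<\infty$ such that for $\gamma<\gamma_k$, $\Re z\in[\omega k,\omega k+V_++4d\gamma]$, every $\Lambda$ and all basis vectors,
\[
\E\abs{G(x,\vm;y,\vxi;z)}^s\le A\,\e^{-\mu\left(\Upsilon(x,\vm;y,\vxi)+\cR^{(k)}(\vm,\vxi)\right)}.
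\]
\end{corollary}

We also have $|\sqrt{N(\vm)}-\sqrt{N(\vxi)}|\le r(\vm,\vxi)$. So Thm.~\ref{thm:main} contains \cite[Cor.~1.5]{MS}, which is the form of the estimate used for the dynamical and spectral applications in \cite{MS,Mavi}. We do not revisit those applications.

\begin{remark}[A misprint]\label{rem:misprint}
The displayed definition of $r$ in \cite{MS} reads $\tilde r(\vm,\vxi)=\sum_u\sqrt{|\vm(u)-\vxi(u)|}$. However, the estimate that motivates the definition \cite[Prop.~1.2]{MS} and the proof of the Combes-Thomas bound \cite[Thm.~C.2]{MS} both use differences of square roots, as in eq.~\eqref{eq:r}. The correction is necessary: we show in App.~\ref{app:metric} that Cor.~\ref{cor:MS} with $\tilde r$ in place of $r$ is false whenever $\alpha\neq0$. On the other hand, $\tilde r(\vm,\vxi)\le r(\vm,\vxi)+\min\{N(\vm),N(\vxi)\}$. Hence Thm.~\ref{thm:main} does give the bound with $\tilde r$ if one of the two states has at most $k$, or any other fixed number of, excitations.
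\end{remark}

\subsection{A sketch of the proof}
We treat $H$ as an Anderson model on $\Lambda$ with operator valued entries, and we estimate the norms of the blocks of its resolvent. There are three steps.
\begin{enumerate}
\item If the particle is confined to a finite set $W$, the oscillators outside $W$ only shift the energy by a multiple of $\omega$. Up to identical copies, there are then polynomially many states of bounded energy. So the average of a block norm over two potentials is polynomially bounded in $|W|$ (Lem.~\ref{lem:block}).
\item Let $f(n)$ be the largest half moment of a block joining the center of a ball of radius $n$ to its boundary. Decoupling two smaller balls gives $f(n)\le C\gamma(n+2)^pf(j)f(l)$ for $n=j+l+2$. For small $\gamma$ this forces exponential decay (\S\ref{sec:ball}).
\item We compare $H$ with its restriction to a ball of radius just below $\max\{\Upsilon,r\}$. The error is small by step (2). The restricted Green's function either vanishes or is small by a weighted estimate in Fock space (\S\ref{sec:proof}).
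\end{enumerate}
There is no induction on the band, no splitting into in-band and out-of-band states, and no summation of hopping amplitudes over oscillator configurations. No result of \cite{MS} is used.

Several ideas are borrowed. Decoupling on both sides of a resolvent and averaging the middle factor is from \cite{ASFH}, and is also used in \cite{MS}. Lem.~\ref{lem:scalar} is known from \cite{AENSS}, where fractional moments of block norms are bounded for continuum operators. Resolvent norms with polynomial volume factors also appear in the work of Elgart and Klein \cite{EK} on the XXZ chain. Beating a polynomial factor by squaring is the mechanism of multiscale analysis \cite{FS,vDK}, and a quadratic rescaling inequality for fractional moments occurs in \cite{AW}. The weights are those of Combes and Thomas \cite{CT}. Our contribution is step (1), and the observation that it makes the quadratic inequality close with no input from lower bands.

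\section{Preliminaries}

\subsection{Constants and conditional expectations}
Fix $E\ge0$ and the least integer $K\geq 0$ with
\begin{equation}\label{eq:K}
\omega(K+1)>E+4V_+.
\end{equation}
Throughout the proof, $0\le\gamma\le1$, $z\notin\R$ and $\Re z\le E$. These conditions are preserved by $z\mapsto\bar z$, so we may exchange the two arguments of a Green's function by taking adjoints. Constants $C$ may change from line to line. They depend only on $E,d,\omega,\beta,V_+,\norm{\rho}_\infty$ and on parameters shown as subscripts.

We write $\E_{u,w}$ for the average over $v_u$ and $v_w$ with all other variables fixed; $u=w$ is allowed. The inequality $(\sum a_i)^s\le\sum a_i^s$, for $a_i\ge0$ and $0<s<1$, is used without comment.

\subsection{A geometric resolvent identity}
For $W\subset\Lambda$ let $P_W$ be the projection onto states with the particle in $W$, and let $P_u=P_{\{u\}}$. Let $H_W=P_WHP_W$, acting on $\ran P_W$, and let $G_W=(H_W-z)^{-1}$, extended by zero to $\cH$. Only the particle is restricted; all oscillators are kept. The operator $G_W$ depends only on $(v_u)_{u\in W}$. By eq.~\eqref{eq:T}, it conserves the configuration outside $W$.

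For $B\subset W$ and $Q=P_{W\setminus B}$ we have the Schur complement formula
\begin{equation}\label{eq:schur}
G_W=G_B+(1+\gamma G_BT)\,QG_WQ\,(1+\gamma TG_B).
\end{equation}
Indeed, applying $G_B$ to $P_B(H_W-z)G_W=P_B$ gives $G_W=G_B+(1+\gamma G_BT)QG_W$. The adjoint of this identity at $\bar z$, multiplied on the left by $Q$, reads $QG_W=QG_WQ(1+\gamma TG_B)$.

\subsection{Fractional moment bounds}
The first bound is standard. A short proof is included in App.~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
Let $0<s<1$ and $u,w\in W\subset\Lambda$. If $\phi,\psi\in\ran P_{\{u,w\}}$ do not depend on $v_u,v_w$, then
\[
\E_{u,w}\abs{\ip{\phi}{G_W\psi}}^s\le C_s\norm{\phi}^s\norm{\psi}^s.
\]
\end{lemma}

The key point is that matrix elements can be replaced by operator norms at a polynomial cost.

\begin{lemma}\label{lem:block}
For finite $W\subset\Lambda$ and $u,w\in W$,
\begin{equation}\label{eq:block}
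\E_{u,w}\norm{P_uG_WP_w}^{1/2}\le C|W|^{2K+2}.
\end{equation}
Summing over $u$ and $w$ gives $\E\norm{G_W}^{1/2}\le C|W|^{2K+4}$.
\end{lemma}

\begin{proof}
Decompose $\ran P_W$ into sectors according to the configuration $\vze$ outside $W$. Each sector reduces $H_W$, $N$ and all $P_x$. Sectors with the same value of $N(\vze)$ carry identical copies of these operators. The norm in eq.~\eqref{eq:block} is therefore unchanged if we keep just one sector for each value of $N(\vze)$. Let $\cK$ be the sum of the sectors kept, and restrict all operators to $\cK$. The number of basis vectors in $\cK$ with $N\le K$ is at most
\[
J:=(K+1)\,|W|\,(|W|+1)^K.
\]

Let $P=P_{\{u,w\}}$. Write $H_W=H'+U$, where $H'$ is obtained by setting $v_u=v_w=0$. Thus $U=PUP$ and $\norm U\le V_+$. Let $G'=(H'-z)^{-1}$, and let $\cL$ be the spectral subspace of $H'$ for $[0,E+4V_+]$. Since $H'\ge\omega N$, eq.~\eqref{eq:K} and the min-max principle give $\dim\cL\le J$.

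Let $\Pi$ be the orthogonal projection onto $P\cL$, and let $\Pi'=P-\Pi$. Neither depends on $v_u,v_w$. If $\phi\in\ran\Pi'$ and $\chi\in\cL$, then $\ip{\phi}{\chi}=\ip{\phi}{P\chi}=0$. So $\ran\Pi'\subset\cL^\perp$, and both $\Pi'G'$ and $G'\Pi'$ have norm at most $1/(4V_+)$. Put $\Gamma=PG_WP$. From $G_W=G'-G'UG_W=G'-G_WUG'$ we get
\[
\norm{\Pi'\Gamma},\ \norm{\Gamma\Pi'}\le\frac{1+V_+\norm{\Gamma}}{4V_+}.
\]
As $\Gamma=\Pi\Gamma\Pi+\Pi\Gamma\Pi'+\Pi'\Gamma$, it follows that
\[
\norm{\Gamma}\le2\norm{\Pi\Gamma\Pi}+\frac1{V_+}\le2\sum_{i,j}\abs{\ip{\phi_i}{G_W\phi_j}}+\frac1{V_+},
\]
where $(\phi_i)$ is an orthonormal basis of $P\cL$. Take square roots and apply Lem.~\ref{lem:scalar} to each of the at most $J^2$ terms.
\end{proof}

\subsection{Combes-Thomas bound}
Hopping remains bounded after conjugation by weights adapted to $r$. The following is proved in App.~\ref{app:disp}.

\begin{lemma}\label{lem:weight}
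If $g:\cM\to\R$ is bounded and $|g(\vm)-g(\vxi)|\le\nu\,r(\vm,\vxi)$ for all $\vm,\vxi$, then
\[
\norm{\e^gT\e^{-g}}\le M_\nu:=2d\exp\big(4|\beta|(\e^\nu-1)\big).
\]
\end{lemma}

This gives deterministic decay in Fock space, up to a factor $\norm{G_W}$.

\begin{lemma}\label{lem:CT}
Let $\nu>0$ and $\gamma M_{2\nu}\le2V_+$. Then for all $W\subset\Lambda$ and all basis vectors,
\[
\abs{\langle x,\vm|G_W\ket{y,\vxi}}\le C_\nu\,(1+\norm{G_W})\,\e^{-\nu r(\vm,\vxi)}.
\]
\end{lemma}

\begin{proof}
We may assume that $x,y\in W$ and, by symmetry, that $r(\vm,\vo)\ge r(\vxi,\vo)$. Then $r(\vm,\vxi)\le2r(\vm,\vo)$. The function
\[
g(\vla)=\nu\max\{0,\ r(\vm,\vxi)-2r(\vm,\vla)\}
\]
is bounded, has Lipschitz constant $2\nu$, and vanishes at $\vxi$ and at $\vo$. In particular $g(\vla)\le2\nu r(\vla,\vo)\le2\nu N(\vla)$.

The vector $\psi=G_W\ket{y,\vxi}$ solves $(H^0-z)\psi=\ket{y,\vxi}+\gamma P_WT\psi$. On basis states with $N>K$, the diagonal operator $H^0-z$ has modulus at least $4V_+$. On the remaining states $g\le2\nu K$. Hence Lem.~\ref{lem:weight} gives
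\[
\norm{\e^g\psi}\le\e^{2\nu K}\norm{G_W}+\frac{1+\gamma M_{2\nu}\norm{\e^g\psi}}{4V_+}.
\]
Thus $\norm{\e^g\psi}\le2\e^{2\nu K}\norm{G_W}+1/(2V_+)$. Now take the component along $\ket{x,\vm}$ and use $g(\vm)=\nu r(\vm,\vxi)$.
\end{proof}

\section{Decay across a ball}\label{sec:ball}

Let $B_n(x)=\{u\in\Lambda:\norm{u-x}\le n\}$, so that $|B_n(x)|\le(2n+1)^d$. For $n=0,1,\dots$ define
\begin{equation}
f(n):=\sup\,\E\norm{P_xG_WP_y}^{1/2}.
\end{equation}
The supremum is over all $x,y,W$ with $\norm{x-y}=n$ and $x,y\in W\subset B_n(x)$, and over all $z\notin\R$ with $\Re z\le E$. An empty supremum is $0$.

\begin{proposition}\label{prop:ball}
For each $\nu>0$ there is $c_\nu>0$, independent of $\Lambda$, such that $f(n)\le C_\nu\e^{-\nu n}$ for all $n$ whenever $\gamma\le c_\nu$.
\end{proposition}

\begin{proof}
Let $n=j+l+2$ with $j,l\ge0$, and take $x,y,W$ as in the definition of $f(n)$. The sets $X=W\cap B_j(x)$ and $Y=W\cap B_l(y)$ are at distance at least $2$, so $G_{X\cup Y}=G_X+G_Y$. Eq.~\eqref{eq:schur} with $B=X\cup Y$ gives
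\[
P_xG_WP_y=\gamma^2\,P_xG_XT\,QG_WQ\,TG_YP_y.
\]
A hop from $X$ to $W\setminus X$ must start at distance exactly $j$ from $x$, and likewise for $Y$. Therefore
\[
\norm{P_xG_WP_y}^{1/2}\le\gamma\sum\norm{P_xG_XP_u}^{1/2}\norm{P_{u'}G_WP_{w'}}^{1/2}\norm{P_wG_YP_y}^{1/2}.
\]
The sum is over $u\in X$ with $\norm{u-x}=j$, $w\in Y$ with $\norm{w-y}=l$, and $u',w'\in W\setminus(X\cup Y)$ with $u'\sim u$ and $w'\sim w$. It has at most $|W|^4$ terms.

Only the middle factor depends on $v_{u'},v_{w'}$, and we average it by Lem.~\ref{lem:block}. The two outer factors are independent, with means at most $f(j)$ and $f(l)$. Hence there is a constant $C_0$ such that, with $p=d(2K+6)$,
\begin{equation}\label{eq:quadratic}
f(n)\le C_0\,\gamma\,(n+2)^pf(j)f(l),\qquad n=j+l+2.
\end{equation}

By Lem.~\ref{lem:block} we can choose $a$, independent of $\gamma$ and $\Lambda$, so that
\begin{equation}\label{eq:induct}
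f(n)\le a\,(n+2)^{-p}\,\e^{-\nu n}
\end{equation}
for $n=0,1$. Let $n\ge2$ and suppose that eq.~\eqref{eq:induct} holds at all smaller integers. Choose $j,l$ with $|j-l|\le1$. Then $j+2$ and $l+2$ are at least $(n+2)/3$, and eq.~\eqref{eq:quadratic} gives
\[
f(n)\le\big(9^pC_0\,a\,\e^{2\nu}\gamma\big)\,a\,(n+2)^{-p}\,\e^{-\nu n}.
\]
So eq.~\eqref{eq:induct} holds for all $n$ if $\gamma\le c_\nu:=(9^pC_0\,a\,\e^{2\nu})^{-1}$.
\end{proof}

\section{Arbitrary volumes: the proof of Thm.~\ref{thm:main}}\label{sec:proof}

Let $\nu>0$, to be chosen at the end, and let $\gamma<\gamma_*:=\min\{1,c_\nu,2V_+/M_{2\nu}\}$. Abbreviate $G=G(x,\vm;y,\vxi;z)$ and $\ell=\max\{\Upsilon(x,\vm;y,\vxi),r(\vm,\vxi)\}$. We first show that
\begin{equation}\label{eq:quarter}
\E|G|^{1/4}\le C_\nu\,\e^{-\nu\ell/5}.
\end{equation}
For $\ell=0$ this follows from Lem.~\ref{lem:scalar}, so let $\ell>0$. By symmetry we may assume that $R_{\vm|\vxi}(x)\ge R_{\vxi|\vm}(y)$. Let $L\ge0$ be the integer with $L<\ell\le L+1$, and put $B=B_L(x)$ and $Q=P_{\Lambda\setminus B}$. By eq.~\eqref{eq:schur} with $W=\Lambda$,
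\begin{equation}\label{eq:split}
G=\langle x,\vm|G_B\ket{y,\vxi}+\ip{\phi}{G_\Lambda\psi},
\end{equation}
where
\[
\phi=\gamma\,QTG_B^*\ket{x,\vm},\qquad\psi=Q(1+\gamma TG_B)\ket{y,\vxi}.
\]

Consider the first term of eq.~\eqref{eq:split}. If $\ell=\Upsilon$, then either $y\notin B$, or $\vm$ and $\vxi$ differ at a site outside $B$. In both cases the term vanishes. Otherwise $\ell=r(\vm,\vxi)$, and Lems.~\ref{lem:CT} and \ref{lem:block} apply. So in every case
\begin{equation}\label{eq:first}
\E\abs{\langle x,\vm|G_B\ket{y,\vxi}}^{1/4}\le C_\nu(L+1)^C\e^{-\nu\ell/4}.
\end{equation}

In the second term, $\phi$ and $\psi$ depend only on the potential in $B$. Both lie in $\ran P_S$, where $S=(B_{L+1}(x)\cup\{y\})\setminus B$. Apply Lem.~\ref{lem:scalar} to $P_u\phi$ and $P_w\psi$ for each $u,w\in S$, and then the Cauchy-Schwarz inequality. This gives
\[
\E\abs{\ip{\phi}{G_\Lambda\psi}}^{1/4}\le C|S|^2\,\E\big(\norm\phi^{1/4}\norm\psi^{1/4}\big)\le C|S|^2\big(\E\norm\phi^{1/2}\big)^{1/2}\big(\E\norm\psi^{1/2}\big)^{1/2}.
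\]
Since $\norm T\le2d$, and a hop out of $B$ starts at distance $L$ from $x$,
\[
\norm\phi\le2d\sum_{u\in B:\,\norm{u-x}=L}\norm{P_xG_BP_u},\qquad\norm\psi\le1+2d\norm{G_B}.
\]
Thus $\E\norm\phi^{1/2}\le C|B|f(L)$, and $\E\norm\psi^{1/2}\le C|B|^{2K+4}$ by Lem.~\ref{lem:block}. Prop.~\ref{prop:ball} now yields
\begin{equation}\label{eq:second}
\E\abs{\ip{\phi}{G_\Lambda\psi}}^{1/4}\le C_\nu(L+1)^C\e^{-\nu L/2}.
\end{equation}
Eqs.~\eqref{eq:first} and \eqref{eq:second} imply eq.~\eqref{eq:quarter}.

We pass to general $s$ by the usual interpolation. If $s\le\frac14$, let $\theta=4s$ and use Jensen's inequality. If $s>\frac14$, let $t=(1+s)/2$, define $\theta\in(0,1)$ by $s=\theta/4+(1-\theta)t$, and use H\"older's inequality with the bound $\E|G|^t\le C_t$ of Lem.~\ref{lem:scalar}. Either way $\theta>0$ depends only on $s$, and
\[
\E|G|^s\le C_s\big(\E|G|^{1/4}\big)^\theta\le C_{s,\nu}\,\e^{-\theta\nu\ell/5}.
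\]
Since $2\ell\ge\Upsilon+r$, the choice $\nu=10\mu/\theta$ proves Thm.~\ref{thm:main}. \qed

\appendix

\section{Averaging over two sites}\label{app:scalar}

We prove Lem.~\ref{lem:scalar} by the harmonic function argument familiar from Kolmogorov's theorem on conjugate functions. By scaling, polarization and complex conjugation, we may assume that $\phi=\psi$ is a unit vector and $\Im z>0$. Inner products are linear in the second entry.

Let $P=P_{\{u,w\}}$, and let $h$ be any self-adjoint operator on $\ran P_W$. The function
\[
F(\zeta)=\ip{\phi}{\chi},\qquad\chi=(h-\zeta P-z)^{-1}\phi,
\]
is bounded and analytic for $\Im\zeta>-\frac12\Im z$. For $\Im\zeta\ge0$,
\[
\Im F(\zeta)=\Im\zeta\,\norm{P\chi}^2+\Im z\,\norm\chi^2>0.
\]
Also $|F(\zeta)|\le\norm{P\chi}$, because $P\phi=\phi$. Hence $|F(\im)|^2\le\Im F(\im)$, and so $|F(\im)|\le1$. The function $\Re\big((-\im F)^s\big)$ is bounded and harmonic in the upper half plane, continuous up to the real axis, and at least $\cos(\pi s/2)|F|^s$. Poisson's formula at $\zeta=\im$ gives
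\begin{equation}\label{eq:poisson}
\int_\R\frac{|F(t)|^s}{\pi(1+t^2)}\,\di t\le\frac1{\cos(\pi s/2)}.
\end{equation}

If $u=w$, put $v_u=-t$. If $u\ne w$, put $v_u=-t$ and $v_w=\tau-t$, and fix $\tau\in[-V_+,V_+]$. In both cases $|t|\le V_+$ and $H_W=h-tP$ with $h$ independent of $t$. Bound each density by $\norm\rho_\infty$, apply eq.~\eqref{eq:poisson}, and in the second case integrate over $\tau$. \qed

\section{Displacement operators}\label{app:disp}

We prove Lem.~\ref{lem:weight}. Let $g$ act on $\cF$ by $g\ket\vm=g(\vm)\ket\vm$. By eq.~\eqref{eq:T} and the Schur test, it suffices to show that
\begin{equation}\label{eq:disp}
\norm{\e^gD_u^{\pm1}\e^{-g}}\le\exp\big(2|\beta|(\e^\nu-1)\big).
\end{equation}
When $\vm(u)$ changes between $n-1$ and $n$, the value of $g$ changes by at most $\nu(\sqrt n-\sqrt{n-1})\le\nu/\sqrt n$. So $\e^gb_u\e^{-g}-b_u$ and $\e^gb_u^\dagger\e^{-g}-b_u^\dagger$ are weighted shifts whose weights have modulus at most
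\[
\sqrt n\,\big(\e^{\nu/\sqrt n}-1\big)\le\e^\nu-1,
\]
by convexity. The finite linear combinations of basis vectors form a core for the skew-adjoint operator $Z=\beta b_u^\dagger-\bar\beta b_u$, and the bounded operators $\e^{\pm g}$ preserve this core. Hence the group $\e^g\e^{tZ}\e^{-g}$ has generator $Z+Z'$ with $\norm{Z'}\le2|\beta|(\e^\nu-1)$. Since $\e^{tZ}$ is unitary, the Dyson series gives $\|\e^{\pm(Z+Z')}\|\le\e^{\norm{Z'}}$, which proves eq.~\eqref{eq:disp}. \qed

\section{The metric on configurations}\label{app:metric}

This appendix justifies Remark~\ref{rem:misprint} and is not part of the proof of Thm.~\ref{thm:main}. If $\cR^{(k)}$ is built from $\tilde r$, then $\cR^{(k)}(\vm,\vxi)\ge\sqrt{|N(\vm)-N(\vxi)|}$, because the square root is subadditive. So it is enough to prove the following.

\begin{proposition}
Let $\Lambda=\{x,y\}$ with $x\sim y$. Let $\beta\ne0$, $\gamma>0$, $z\notin\R$, $0<s<1$ and $\mu>0$. There is no $A<\infty$ such that
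\begin{equation}\label{eq:false}
\E\abs{G(u,\vm;y,\vxi;z)}^s\le A\,\e^{-\mu\sqrt{|N(\vm)-N(\vxi)|}}\qquad\text{for all }u,\vm,\vxi.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_n=\ket{y,\vxi_n}$, where $\vxi_n(x)=n$ and $\vxi_n(y)=0$. The vectors $\eta_n=T\psi_n=\delta_x\otimes D_y\ket{\vxi_n}$ are orthonormal. On $\ran P_x$,
\[
N=b_x^\dagger b_x-(\beta b_x^\dagger+\bar\beta b_x)+|\beta|^2+b_y^\dagger b_y.
\]
In $\eta_n$ the oscillator at $x$ has $b_x^\dagger b_x=n$, and the oscillator at $y$ is in a fixed coherent state. Therefore
\[
\norm{(N-n)\eta_n}^2=2|\beta|^2n+O(1),\qquad\norm{(N-n)^2\eta_n}^2=O(n^2).
\]
Let $\Pi_n$ be the projection onto $\{|\beta|\sqrt n\le|N-n|\le n\}$. The Paley-Zygmund and Chebyshev inequalities give $\liminf_n\norm{\Pi_n\eta_n}>0$.

Since $H^0=H+\gamma T$ and $\Pi_n\psi_n=0$ for $n\ge1$,
\[
\Pi_n(H^0-z)G_\Lambda(H^0-z)\psi_n=\gamma\,\Pi_n\eta_n+\gamma^2\,\Pi_nTG_\Lambda\eta_n.
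\]
The last term tends to zero because $G_\Lambda$ is compact. The left side has norm at most $O(n^2)\norm{\Pi_nG_\Lambda\psi_n}$. So $\liminf_nn^2\norm{\Pi_nG_\Lambda\psi_n}>0$ for every value of the potential, and Fatou's lemma gives
\[
\liminf_{n\to\infty}\,n^{2s}\,\E\norm{\Pi_nG_\Lambda\psi_n}^s>0.
\]
But $\Pi_n$ has rank $O(n^2)$, so eq.~\eqref{eq:false} would bound this expectation by $O(n^2)\exp(-\mu|\beta|^{1/2}n^{1/4})$. This is a contradiction.
\end{proof}

\end{document}
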